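# Joint distribution and frequency correlations of single-trajectory spectral densities of non-Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time joint distribution, at any number of frequencies, of the single-trajectory spectral density of a linear system driven by martingale noise. The noise need not be Gaussian, stationary, ergodic or continuous, and its intensity may depend on the past of the trajectory. The result holds for almost all frequencies in general, and for all distinct positive frequencies in the case of Lévy noise and non-lattice continuous-time random walks. For free diffusion, the coefficient of variation $\gamma$ and the frequency-frequency Pearson coefficient $\rho$ are universal functions of the kurtosis and of the ergodicity-breaking parameter. We find the exact set of attainable pairs $(\gamma,\rho)$, and with it the sharp bounds $\gamma^2\ge(1+\sqrt{241})/24$ and $0\le\rho<(158+12\sqrt6)/241$.

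## 1. Introduction

The power spectral density (PSD) of one realisation of a process $X(t)$, observed during a time $T$, is the random variable

$$S(\omega,T)=\frac1T\left|\int_0^T e^{i\omega t}X(t)\,dt\right|^2. \tag{1}$$

We denote ensemble averages by $\langle\cdot\rangle$ and put $b_\omega=S(\omega,T)/\langle S(\omega,T)\rangle$. The coefficient of variation $\gamma(\omega)$ is the standard deviation of $b_\omega$, and $\rho(\omega_1,\omega_2)$ is the Pearson coefficient of $b_{\omega_1}$ and $b_{\omega_2}$.

These quantities are well understood for Gaussian processes. The distribution of $b_\omega$ was found for Brownian motion (BM) [1], for fractional Brownian motion (FBM) [2], and then for all centered Gaussian processes, which obey $1\le\gamma\le\sqrt2$ [3]. Squarcini, Marinari, Oshanin, Peliti and Rondoni [4] computed $\rho$ for four Gaussian models. For distinct positive frequencies and $T\to\infty$, they obtained $\rho=0$ for the Ornstein-Uhlenbeck (OU) process, the Brownian gyrator and sub-diffusive FBM, $\rho=2/5$ for BM, and $\rho=1$ for super-diffusive FBM. They proposed these values as a probe of the type of motion, and left the non-Gaussian case as an open problem. The exact finite-time joint distribution has since been derived for the OU process [5].

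Non-Gaussian results mostly concern particular models. For blinking quantum dots, the PSDs at different frequencies are independent exponential variables times a common Mittag-Leffler factor [6]. Single-frequency statistics are known for a random diffusivity independent of the thermal noise [7] and for active Brownian motion [8]. Subordinated random walks are studied in [9]. In probability theory, Peligrad and Wu [10] proved a central limit theorem for Fourier transforms at almost every frequency, but their theorem and its extensions [11] assume stationarity. It is also known in econometrics that the end point of an integrated series couples its Fourier components [12].

In this paper we solve the problem of [4] for linear systems driven by a general martingale. The main obstacle is feedback. The accumulated noise intensity can stay random at long times and can depend on the very Fourier components under study. It typically converges at best in distribution, so the usual mixed-Gaussian martingale limit theorem [13] does not apply. We show that feedback can affect only a set of frequencies of measure zero.

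Section 2 gives the joint distribution and the correlation function. Section 3 treats free diffusion and determines all possible values of $(\gamma,\rho)$. Sections 4 to 6 deal with continuous-time random walks, confined motion and fractional motion. We conclude in section 7. The proof of the limit theorem is in Appendix A.

## 2. General

### 2.1. The processes

Let $M(t)$ be a right-continuous martingale in $\mathbb R^d$ with $M(0)=0$ and finite fourth moments. Let $Q(t)$ be its quadratic variation, i.e., the matrix obtained by summing the products $dM_a\,dM_b$ along the trajectory. We consider

$$X(t)=\int_0^t G(t-s)\cdot dM(s), \tag{2}$$

where the response function $G$ is deterministic and locally square integrable. We define

$$v=v(T)=\langle|M(T)|^2\rangle=\langle\operatorname{tr}Q(T)\rangle,\qquad \xi=\frac{M(T)}{\sqrt v},\qquad q=\frac{Q(T)}{v}.$$

Let $\delta_n$ be the increase of $\operatorname{tr}Q$ during $(n-1,n]\cap(0,T]$, and put $\lambda(T)=v^{-2}\sum_n\langle\delta_n^2\rangle$. We use three conditions.

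- **(C1)** As $T\to\infty$, $v\to\infty$ and $\lambda=O(v^{-\eta})$ for some $\eta>0$.
- **(C2)** There is a constant vector $g$ such that the improper integral in
$$\chi(\omega)=\frac{ig}{\omega}+\int_0^\infty e^{i\omega t}\,[G(t)-g]\,dt$$
converges for every $\omega>0$.
- **(C3)** The variables $(\operatorname{tr}q)^2$ are uniformly integrable for large $T$.

Condition (C1) is of Lyapunov type: no unit time interval carries a finite fraction of the noise. It holds with $\eta=1$ for centered Lévy processes with a fourth moment. It also holds if $dM=\sqrt{2D(t)}\,dB$ and $v\to\infty$, where $B$ is a standard BM and $D(t)$ is any bounded functional of the past. Condition (C3) is needed only for statements about moments, and holds if $\langle(\operatorname{tr}q)^3\rangle$ is bounded.

Between numbers, the symbol $\simeq$ means that the difference vanishes as $T\to\infty$. Between tight families of random vectors, it means that this is true of the averages of every bounded continuous function. We do not assume that $(\xi,q)$ has a limit.

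### 2.2. Joint distribution

The Fourier components of the noise are $W(\omega)=v^{-1/2}\int_0^Te^{i\omega t}dM(t)$. Our basic result, proved in Appendix A, is the following.

*Under (C1), for every $m$ and Lebesgue-almost every $(\omega_1,\dots,\omega_m)\in(0,\infty)^m$,*

$$\big(\xi,q,W(\omega_1),\dots,W(\omega_m)\big)\simeq\big(\xi,q,q^{1/2}\mathbf Z_1,\dots,q^{1/2}\mathbf Z_m\big). \tag{3}$$

*Here the $\mathbf Z_j$ are circular complex Gaussian vectors with $\langle\mathbf Z_j\mathbf Z_j^\dagger\rangle=I$, independent of each other and of $(\xi,q)$.*

Exceptional frequencies do occur. For a walk with steps $\pm1$ at integer times, and for integer $T$, the quantity $\omega^2S(\omega,T)$ is the same at $\omega$ and at $2\pi-\omega$. They are absent under one further condition.

- **(C4)** In probability, $v^{-1}\int_0^Te^{i\nu t}dQ(t)\to0$ for each $\nu\ne0$, and $q-q'\to0$ for some positive semidefinite $q'(T)$ that is measurable at time zero.

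Under (C1) and (C4), eq. (3) holds for all distinct positive frequencies, and $\xi$ is asymptotically Gaussian with covariance $q$, conditionally on $q$ (Appendix A.4). Lévy noise satisfies (C4), because $Q$ then has stationary independent increments of finite variance.

We now pass to the PSD. Interchanging the integrations gives

$$\int_0^Te^{i\omega t}X(t)\,dt=\int_0^Te^{i\omega t}F_\omega(T-t)\cdot dM(t),\qquad F_\omega(t)=\int_0^te^{i\omega s}G(s)\,ds. \tag{4}$$

By (C2), $F_\omega(t)=\chi(\omega)+ge^{i\omega t}/(i\omega)+R_\omega(t)$, where $R_\omega$ is bounded and vanishes at infinity. For an integer $\ell$, the definition of $\lambda$ gives

$$v(T)-v(T-\ell)\le(\ell+1)\,v(T)\sqrt\lambda. \tag{5}$$

The mean square of the contribution of $R_\omega$ to eq. (4), divided by $v$, is thus at most $\sup_{t\ge\ell}|R_\omega|^2+(\ell+1)\sqrt\lambda\,\sup|R_\omega|^2$. This vanishes when $T\to\infty$ and then $\ell\to\infty$. Hence, in mean square,

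$$v^{-1/2}\int_0^Te^{i\omega t}X(t)\,dt=\frac{e^{i\omega T}}{i\omega}\,g\cdot\xi+\chi(\omega)\cdot W(\omega)+o(1).$$

We insert eq. (3) and absorb the phases into the circular variables. *Under (C1) and (C2), for almost all frequencies, and jointly with $(\xi,q)$,*

$$\left(\frac Tv\,S(\omega_j,T)\right)_{j\le m}\simeq\left(\left|\sqrt{a_j}+\sqrt{s_j}\,Z_j\right|^2\right)_{j\le m},\qquad a_j=\frac{(g\cdot\xi)^2}{\omega_j^2},\quad s_j=\chi(\omega_j)^\dagger q\,\chi(\omega_j), \tag{6}$$

*where the $Z_j$ are scalar standard circular Gaussians, independent of each other and of $(\xi,q)$.*

Given the end point and the quadratic variation of the noise, the PSDs are therefore independent non-central $\chi^2$ variables, up to scale. All dependence between frequencies passes through $\xi$ and $q$.

### 2.3. Correlation function

From now on we assume (C1) and (C3). Unless stated otherwise, frequencies are distinct, positive and outside the exceptional null set.

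The squares of both sides of eq. (6) are uniformly integrable (Appendix A.5), so we may take first and second moments. The conditional mean of the right-hand side is $a_j+s_j$, and its conditional variance is $s_j^2+2a_js_j$. Thus

$$\frac{T^2}{v^2}\,\langle S(\omega_j,T)S(\omega_l,T)\rangle\simeq\langle(a_j+s_j)(a_l+s_l)\rangle+\delta_{jl}\,\langle s_j^2+2a_js_j\rangle. \tag{7}$$

For scalar noise, $d=1$, this expression involves the three numbers

$$k=\langle\xi^4\rangle,\qquad\beta=\langle q^2\rangle-1,\qquad c=\langle\xi^2q\rangle-1.$$

Here $k$ is the kurtosis of $M(T)$, and $\beta$ is its ergodicity-breaking parameter [14] at vanishing lag time. The third number is fixed by the first two, because the martingale property implies (Appendix A.5)

$$\langle\xi^4-6\xi^2q+3q^2\rangle\simeq0,\qquad\text{i.e.,}\qquad 6c\simeq k+3\beta-3. \tag{8}$$

Suppose that $g$ and $\chi(\omega_j)$ do not both vanish, and put $x_j=g^2/(g^2+\omega_j^2|\chi(\omega_j)|^2)$ and $y_j=1-x_j$. Then $b_{\omega_j}\simeq|\sqrt{x_j}\,\xi+\sqrt{y_jq}\,Z_j|^2$, and eq. (7) becomes

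$$\begin{aligned}\langle b_{\omega_1}b_{\omega_2}\rangle-1&\simeq x_1x_2(k-1)+(x_1y_2+x_2y_1)\,c+y_1y_2\,\beta,\\ \gamma^2(\omega_1)&\simeq x_1^2(k-1)+2x_1y_1(1+2c)+y_1^2(1+2\beta).\end{aligned} \tag{9}$$

For self-averaging noise, $\beta\to0$, the Cauchy-Schwarz inequality gives $c\to0$, and eq. (8) gives $k\to3$. In that case

$$\rho\simeq\frac{2x_1x_2}{\sqrt{(1+x_1^2)(1+x_2^2)}}.$$

The three values $0$, $2/5$ and $1$ of [4] correspond to $x_1=x_2=0$, $1/2$ and $1$. Other values occur as well. An inertial particle, $G=1-e^{-t}$, has $x=(1+\omega^2)/(2+\omega^2)$.

The zero frequency can be included in a weaker sense. If $\langle b_0^2\rangle$ is bounded, then $\langle b_0b_\omega\rangle-\langle b_0(x\xi^2+yq)\rangle\to0$ in Lebesgue measure on bounded frequency intervals (Appendix A.3). For BM, $\langle b_0\xi^2\rangle=5/2$, which gives the value $7/4$ found in [4].

## 3. Free diffusion

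### 3.1. Universal relations and bounds

Let $d=1$ and $G=1$, so that $X=M$ is itself a martingale. Then $g=1$, $\chi=i/\omega$ and $x=y=1/2$. Equations (8) and (9) give

$$\langle b_{\omega_1}b_{\omega_2}\rangle\simeq\begin{cases}k/3+(1+\beta)/2,&\omega_1\ne\omega_2;\\[2pt] 5k/12+1+\beta,&\omega_1=\omega_2,\end{cases} \tag{10}$$

and hence

$$\gamma^2\simeq\frac{5k}{12}+\beta,\qquad\rho\simeq\frac{4k+6\beta-6}{5k+12\beta}. \tag{11}$$

These relations can be inverted:

$$k\simeq4+4\gamma^2(2\rho-1),\qquad3\beta\simeq2\gamma^2(4-5\rho)-5. \tag{12}$$

The two spectral coefficients therefore measure non-Gaussianity and ergodicity breaking separately. The Brownian pair $(\gamma^2,\rho)=(5/4,2/5)$ is reached if and only if $\beta\to0$.

The numbers $k-1$, $\beta$ and $c$ are the entries of the covariance matrix of $(\xi^2,q)$, so $c^2\le\beta(k-1)$. By eq. (8), every limit point of $(k,\beta)$ lies in the convex region

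$$(k+3\beta-3)^2\le36\,\beta\,(k-1),\qquad k\ge1,\quad\beta\ge0. \tag{13}$$

Substituting eq. (12), we find that *every limit point of $(\gamma,\rho)$ satisfies*

$$(10\gamma^2-7)^2\le\rho\gamma^2\left(316\gamma^2-241\rho\gamma^2-214\right),\qquad\rho\ge0. \tag{14}$$

The two descriptions are equivalent. In region (13) we have $4\rho\gamma^2=k-1+2c+\beta\ge0$. The other solutions of the quadratic inequality have $k\le1$ and $\beta\le0$, and hence $\rho\gamma^2<0$.

Two bounds follow. First, let $\gamma^2<7/10$. Then eq. (14) requires $158\gamma^2>107$, and its right-hand side is at most $(158\gamma^2-107)^2/241$. Therefore $158\gamma^2-107\ge\sqrt{241}\,(7-10\gamma^2)$, which is a lower bound on $\gamma^2$. Second, dividing eq. (14) by $\gamma^4$ gives

$$(241\rho^2-316\rho+100)+\frac{214\rho-140}{\gamma^2}+\frac{49}{\gamma^4}\le0.$$

This is impossible once $\rho$ reaches the larger root of the first bracket, since that root exceeds $140/214$. We conclude that

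$$\gamma^2\ge\frac{1+\sqrt{241}}{24}\approx0.689,\qquad0\le\rho<\frac{158+12\sqrt6}{241}\approx0.778. \tag{15}$$

### 3.2. Extremal processes

We now show that *every point of region (14) is the long-time limit for some continuous martingale obeying (C1) and (C3)*. We use BM stopped on a square-root boundary. Such stopping times were studied by Shepp and Novikov, and give the best constants in the moment inequalities of Davis [15].

Fix $\theta$ with $|\theta-1|<\sqrt{3/2}$, and let

$$Y(t)=t+\theta\,[B^2(t)-t],\qquad\tau=\inf\{t:Y(t)=1\}.$$

We first check that $\langle\tau^2\rangle<\infty$. For $0\le\theta<1$ we have $\tau\le1/(1-\theta)$, and for $\theta=1$ it is the exit time from $(-1,1)$. Otherwise put $r=1-1/\theta$ and $s=t+1/(\theta-1)$. For $t\le\tau$:

- if $\theta>1$, then $B^2\le rs$, with $0<r<3-\sqrt6$;
- if $\theta<0$, then $B^2\ge rs$, with $r>3+\sqrt6$.

In both cases $r^2-6r+3>0$, and the martingale $B^4-6B^2s+3s^2$ is at least $\min(3,r^2-6r+3)\,s^2$. Stopping it at $\min(\tau,n)$ and letting $n\to\infty$ proves the claim.

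Put $A=B^2(\tau)-\tau$, so that $\tau=1-\theta A$ and $B^2(\tau)=1+(1-\theta)A$. Optional stopping of $B^2-t$ and of $B^4-6B^2t+3t^2$ gives

$$\langle A\rangle=0,\qquad w\equiv\langle A^2\rangle=\frac{2}{1+4\theta-2\theta^2}.$$

The pair $(B(\tau),\tau)$ therefore has $\langle\tau\rangle=1$ and

$$k=1+(1-\theta)^2w,\qquad\beta=\theta^2w. \tag{16}$$

These points exhaust the boundary of region (13). Indeed, at a boundary point we can write $k-1=p_1^2$, $\beta=p_2^2$ and $(k+3\beta-3)/6=p_1p_2$. The last relation excludes $p_1=p_2$. Setting $w=(p_1-p_2)^2$ and $\theta=p_2/(p_2-p_1)$ turns it into $w(1+4\theta-2\theta^2)=2$.

It remains to build one process that has these statistics at all large $T$. Let $Y^{\max}$ be the running maximum of $Y$, and define

$$Y^{\max}(\sigma(T))+\sqrt{\sigma(T)}=T,\qquad M(T)=B(\sigma(T)). \tag{17}$$

The $\sigma(T)$ are bounded stopping times, continuous and increasing in $T$. So $M$ is a continuous martingale with $Q=\sigma$.

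By Brownian scaling, $(M(T)/\sqrt T,\sigma(T)/T)$ is distributed as $(B(\sigma'),\sigma')$, where $Y^{\max}(\sigma')+\sqrt{\sigma'/T}=1$. As $T\to\infty$, $\sigma'$ increases to $\tau$. Both $\tau^2$ and $\sup_{t\le\tau}B^4(t)$ are integrable. Dominated convergence then gives $v/T\to1$, condition (C3), and the limits (16). Moreover, $\sqrt\sigma$ grows by at most one per unit time, so $\sum_n\delta_n^2\le2\sigma(T)^{3/2}$. This is (C1) with $\eta=1/2$.

Any other point of region (13) lies between two boundary points on a line $k+\beta=\text{const}$. We select one of the two corresponding processes by tossing a biased coin at time zero. Both have $v/T\to1$, so their values of $(k,\beta)$ are averaged with the weights of the coin. This completes the proof.

Along the boundary, eqs. (11) and (16) give

$$\gamma^2=\frac{5+8\theta^2}{4(1+4\theta-2\theta^2)},\qquad\rho=\frac{2(1-2\theta)^2}{5+8\theta^2}. \tag{18}$$

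The Brownian values occur at $\theta=0$. At $\theta=1/2$ we obtain normal diffusion with $\rho=0$. The minimum of $\gamma$ is attained at $\theta=(\sqrt{241}-9)/16$, and the upper bound on $\rho$ is approached as $\theta\to1-\sqrt{3/2}$.

Interior points can even be realised with exactly the Brownian covariance. Replace $\sqrt\sigma$ by $\varepsilon\sigma$ in eq. (17). The resulting martingale is self-similar and has bounded diffusivity. After multiplication by a constant, its covariance is $\min(t_1,t_2)$. Its pair $(k,\beta)$ tends to (16) as $\varepsilon\to0$, by the same domination. Each interior point lies strictly inside a polygon with vertices on the boundary, and is therefore attained by a finite mixture of such processes. These mixtures have the mean PSD of BM at every $\omega$ and $T$.

## 4. Continuous-time random walk

Consider independent, identically distributed jumps $J_l$ with zero mean, unit variance and finite fourth moment. They occur at the epochs $t_l$ of an independent renewal process, with $t_0=0$. We assume that the waiting times are positive and non-lattice, i.e., that their characteristic function obeys $\psi(\nu)\ne1$ for $\nu\ne0$.

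Let $n(T)$ be the number of jumps, so that $v=\langle n(T)\rangle$. The walk remains a martingale if all the epochs are revealed at time zero. We take $q'=n(T)/v$, for which $\langle(q-q')^2\rangle=O(1/v)$. The renewal property gives

$$\sum_l\langle\delta_l^2\rangle\le\big[\langle J^4\rangle+2v(1)\big]\,v,\qquad\langle n(n-1)(n-2)\rangle\le6v^3,$$

which yields (C1) and (C3).

To verify (C4), note that $\sum_{l\le n(T)+1}[e^{i\nu t_l}-\psi(\nu)e^{i\nu t_{l-1}}]$ has orthogonal terms, so its mean square is at most $v+1$. It differs from $(1-\psi)\sum_{l\le n(T)}e^{i\nu t_l}$ by at most $2$. Inserting the weights $J_l^2$ changes the latter sum by a term of mean square $O(v)$. Thus $\int_0^Te^{i\nu t}dQ$ is of order $\sqrt v$, and there are no exceptional frequencies.

Under (C4), $\xi$ is conditionally Gaussian, so $k\simeq3(1+\beta)$. Equation (11) reduces to

$$\gamma^2\simeq\frac{5+9\beta}{4},\qquad\rho\simeq\frac{2+6\beta}{5+9\beta}. \tag{19}$$

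The first expression agrees with the high-frequency result of [7] for an independent random diffusivity. Processes without feedback, in the sense of (C4), thus occupy only a curve in region (14), on which $2/5\le\rho<2/3$.

Suppose that the probability of waiting longer than $t$ decays as $t^{-\alpha}$, with $0<\alpha<1$. Then $q'$ converges, with its moments, to a Mittag-Leffler variable whose second moment is $m_\alpha=2\Gamma^2(1+\alpha)/\Gamma(1+2\alpha)$ [16]. For all positive frequencies we obtain

$$\langle b_{\omega_1}b_{\omega_2}\rangle\to\begin{cases}3m_\alpha/2,&\omega_1\ne\omega_2;\\ 9m_\alpha/4,&\omega_1=\omega_2,\end{cases}\qquad\rho\to\frac{6m_\alpha-4}{9m_\alpha-4}. \tag{20}$$

As $\alpha$ decreases from $1$ to $0$, $\rho$ rises from $2/5$ to $4/7$. Sub-diffusion due to trapping therefore strengthens the correlations, whereas sub-diffusive FBM removes them.

## 5. Ornstein-Uhlenbeck process and gyrator

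The equation $dX=-X\,dt+dM$ corresponds to $G=e^{-t}$, so $g=0$ and $x=0$. We find $b_{\omega_j}\simeq q|Z_j|^2$ and

$$\langle b_{\omega_1}b_{\omega_2}\rangle\simeq\begin{cases}1+\beta,&\omega_1\ne\omega_2;\\ 2(1+\beta),&\omega_1=\omega_2,\end{cases}\qquad\rho\simeq\frac{\beta}{1+2\beta}. \tag{21}$$

The product structure found for quantum dots in [6] thus holds for every noise in our class. It implies the parameter-free relation $\gamma^2(1-2\rho)\simeq1$.

The $X$-component of the gyrator with coupling $0<|u|<1$ has $d=2$ and $G=e^{-t}(\cosh ut,\sinh ut)$. Again $g=0$, and $\chi$ is proportional to $(1-i\omega,u)$. Up to a deterministic factor,

$$s_j=(1+\omega_j^2)\,q_{xx}+2u\,q_{xy}+u^2q_{yy},$$

and eq. (7) gives

$$\langle b_{\omega_j}b_{\omega_l}\rangle\simeq(1+\delta_{jl})\,\frac{\langle s_js_l\rangle}{\langle s_j\rangle\langle s_l\rangle}. \tag{22}$$

For deterministic $q$ we recover $\rho=0$, as in [4].

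The correlation can also be negative, which the formulas of [4] exclude for any centered Gaussian process. Take two independent thermal noises whose temperatures vary between realisations, with $2T_x+u^2T_y$ held fixed. Then $s_j=\text{const}+(\omega_j^2-1)q_{xx}$, so the limit of $\rho$ is negative for $\omega_1<1<\omega_2$.

## 6. Fractional motion

Finally let $d=1$ and $G=t^{H-1/2}$, with $0<H<1$. For Brownian noise this is the Riemann-Liouville version of FBM.

For $H<1/2$, condition (C2) holds with $g=0$ and $|\chi|=\Gamma(H+1/2)\,\omega^{-H-1/2}$. Equation (21) applies unchanged. The correlations vanish if and only if the noise is self-averaging.

For $H>1/2$, condition (C2) fails, but a direct argument is available. Integration by parts shows that $F_\omega(t)-e^{i\omega t}G(t)/(i\omega)$ is bounded. Equation (4) and Appendix A.5 then give

$$\omega^2T\,S(\omega,T)=|X(T)+\mathcal R|^2,\qquad\langle|\mathcal R|^4\rangle=O(v^2).$$

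For each $\ell$ we have $\langle X^2(T)\rangle\ge\ell^{2H-1}v(T-\ell)$. By eq. (5), $\langle X^2(T)\rangle/v\to\infty$, so $\mathcal R$ is negligible relative to $X(T)$ in both the second and the fourth moment. For all $\omega_1,\omega_2>0$, equal or not,

$$\langle b_{\omega_1}b_{\omega_2}\rangle=\frac{\langle X^4(T)\rangle}{\langle X^2(T)\rangle^2}\,[1+o(1)]. \tag{23}$$

Hence $\rho\to1$ whenever the kurtosis of $X(T)$ stays bounded away from one.

## 7. Conclusions

We have obtained the long-time joint distribution (6) of single-trajectory PSDs for martingale-driven linear systems. At non-zero frequencies, the Gaussian values of [4] persist when the noise is self-averaging. Otherwise they are replaced by eqs. (11), (21) and (22), while complete correlation survives for a super-diffusive memory kernel.

For free diffusion, region (14) is the exact range of $(\gamma,\rho)$. Outside the Gaussian class, $\rho$ alone does not identify the diffusion regime, since normal diffusion can produce any value from $0$ to almost $0.778$. The pair $(\gamma,\rho)$ is more informative. Inside the region it yields the kurtosis and the ergodicity-breaking parameter. A limiting pair outside it rules out every martingale model obeying (C1) and (C3).

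Our results are asymptotic in $T$. They do not cover Lévy flights, for which $\rho$ is undefined, or processes such as Lévy walks with heavy-tailed flight times, which we have not represented in the form (2).

## Appendix A. Proof of the limit law

We use standard stochastic calculus with jumps [17]. Square brackets denote quadratic covariations, $\Delta$ a jump, and a subscript minus a left limit. The use of exponential products follows Salem and Zygmund and McLeish [18]. The step that handles feedback is the orthogonality estimate of A.2.

Fix $R>0$, $L\ge1$ and $z_1,\dots,z_m\in\mathbb C^d$. Constants $C$ depend only on these data. Frequency tuples $\boldsymbol\omega$ range over $[0,R]^m$, and $T$ is so large that $\lambda\le1$.

Let $\kappa$ be the smaller of $T$ and the first time at which $\operatorname{tr}Q\ge Lv$. Put

$$p(t)=\frac{Q(t\wedge\kappa)}{v},\qquad u(t)=\operatorname{tr}p(t),\qquad\delta=\frac1v\Big(\sum_n\delta_n^2\Big)^{1/2}.$$

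Then $\langle\delta^2\rangle=\lambda$ and $\sum(\Delta u)^2\le\delta^2$. Also $u_-\le L$ up to time $\kappa$, and $u(T)\le L+\delta$. The Cauchy-Schwarz inequality gives

$$\Big\langle\sum(\Delta u)^{3/2}\Big\rangle\le\big\langle(L+\delta)^{1/2}\delta\big\rangle\le C\lambda^{1/2}. \tag{A.1}$$

Since $dp$ is positive semidefinite, its Frobenius norm is at most $du$.

### A.1. Oscillatory integrals of the quadratic variation

Define $P(\nu)=\sup_{t\le T}\|\int_0^te^{i\nu s}dp(s)\|$. On each trajectory and for every $t$,

$$\int_{-\infty}^{\infty}e^{-\nu^2/2}\,\Big\|\int_0^te^{i\nu s}dp(s)\Big\|^2d\nu\le\sqrt{2\pi}\iint e^{-(s-s')^2/2}\,du(s)\,du(s')\le C\delta^2.$$

The last step splits the integrals into unit intervals and uses $2\delta_n\delta_l\le\delta_n^2+\delta_l^2$.

Take an integer $K\ge1$. For $j=0,\dots,K$, let $t_j$ be the first time at which $u\ge j\,u(T)/K$. Every $t$ is at or after some $t_j$ with $u(t)-u(t_j)\le u(T)/K$. Therefore

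$$P^2(\nu)\le\frac{2u^2(T)}{K^2}+2\sum_j\Big\|\int_0^{t_j}e^{i\nu s}dp(s)\Big\|^2.$$

We integrate, average and choose $K=\lceil\lambda^{-1/3}\rceil$. This gives

$$\int_{-2R}^{2R}\langle P^2(\nu)\rangle\,d\nu\le C\,(K^{-2}+K\lambda)\le C\lambda^{2/3}. \tag{A.2}$$

### A.2. Near orthogonality of exponential martingales

Put $h(t)=\sum_j\operatorname{Re}(z_je^{i\omega_jt})$ and $N(t)=v^{-1/2}\int_0^{t\wedge\kappa}h\cdot dM$. The solution of $d\mathcal E=i\mathcal E_-dN$ with $\mathcal E(0)=1$ is

$$\mathcal E=e^{iN+[N]^c/2}\prod(1+i\Delta N)\,e^{-i\Delta N}, \tag{A.3}$$

where $[N]^c$ is the continuous part of $[N]$. We have $|\mathcal E|^2\le e^{[N]}$ and $d[N]\le C\,du$. Hence $|\mathcal E_-|\le C$ up to time $\kappa$. Including the last jump, $\sup|\mathcal E|^2\le C(1+\delta)$. So $\mathcal E$ is a square-integrable martingale of mean one.

Let primes refer to a second tuple $\boldsymbol\omega'$. Put $U=\mathcal E\mathcal E'^*$ and $\Gamma=[N,N']=\int h^{\mathsf T}dp\,h'$. Then

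$$dU=U_-\,(i\,dN-i\,dN'+d\Gamma),\qquad\Gamma_{\max}\equiv\sup|\Gamma|\le C\sum_{j,l,\pm}P(\omega_j\pm\omega_l').$$

Averaging and integrating by parts, we find

$$\langle U(T)\rangle-1=\Big\langle\int U_-\,d\Gamma\Big\rangle=\Big\langle U(T)\Gamma(T)-\int\Gamma_-U_-\,d\Gamma-\sum\Delta U\,\Delta\Gamma\Big\rangle.$$

The integrals against $dN$ and $dN'$ have zero mean, because $U_-$ and $\Gamma_-$ are bounded up to time $\kappa$.

The first two terms on the right are bounded in modulus by $C(1+\delta)\Gamma_{\max}$. The third is bounded by $C\sum[(\Delta u)^{3/2}+(\Delta u)^2]$. By eq. (A.1),

$$|\langle U(T)\rangle-1|\le C\big(\langle\Gamma_{\max}^2\rangle^{1/2}+\lambda^{1/2}\big).$$

Write $\mathcal E_{\boldsymbol\omega}$ for the value of $\mathcal E$ at time $T$. Equation (A.2) now yields

$$\iint\big|\langle(\mathcal E_{\boldsymbol\omega}-1)(\mathcal E_{\boldsymbol\omega'}-1)^*\rangle\big|\,d\boldsymbol\omega\,d\boldsymbol\omega'\le C\lambda^{1/3}.$$

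Let $\Psi$ be any random variable with $|\Psi|\le1$ that does not depend on $\boldsymbol\omega$. It may depend on the entire trajectory. For a suitable deterministic phase factor $\phi(\boldsymbol\omega)$, the Cauchy-Schwarz inequality gives

$$\int\big|\langle\Psi(\mathcal E_{\boldsymbol\omega}-1)\rangle\big|\,d\boldsymbol\omega=\Big\langle\Psi\int\phi(\boldsymbol\omega)\,(\mathcal E_{\boldsymbol\omega}-1)\,d\boldsymbol\omega\Big\rangle\le C\lambda^{1/6}. \tag{A.4}$$

### A.3. Convergence at almost all frequencies

For real $x$, the number $(1+ix)e^{-ix-x^2/2}$ has modulus at most one and differs from one by at most $C|x|^3$. Equation (A.3) thus implies

$$\big|e^{iN(T)}-\mathcal E_{\boldsymbol\omega}\,e^{-[N](T)/2}\big|\le C\sum(\Delta u)^{3/2}. \tag{A.5}$$

On the event $\mathcal A=\{\operatorname{tr}q<L\}$ we have $\kappa=T$, $|\mathcal E_{\boldsymbol\omega}|\le C$ and $N(T)=\sum_j\operatorname{Re}[z_j\cdot W(\omega_j)]$. On this event, the non-oscillating part of $[N](T)=\int h^{\mathsf T}dp\,h$ is

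$$V=\tfrac12\sum_jz_j^\dagger q\,z_j.$$

The remaining part is bounded by $C$ times the sum of all $P(\omega_j+\omega_l)$ and of all $P(\omega_j-\omega_l)$ with $j\ne l$.

We apply eq. (A.4) to $\Psi\,1_{\mathcal A}\,e^{-V/2}$, and use eqs. (A.1), (A.2) and (A.5). The result is the finite-time estimate

$$\int\Big|\Big\langle\Psi\,1_{\mathcal A}\Big(e^{i\sum_j\operatorname{Re}[z_j\cdot W(\omega_j)]}-e^{-V/2}\Big)\Big\rangle\Big|\,d\boldsymbol\omega\le C\lambda^{1/6}. \tag{A.6}$$

Here $e^{-V/2}$ is the conditional characteristic function of the vectors $q^{1/2}\mathbf Z_j$.

Let $T_n$ be the first time at which $v\ge n^{12/\eta}$. By (C1), $\sum_n\lambda(T_n)^{1/6}<\infty$. The integrand of eq. (A.6) therefore vanishes along $T_n$ for almost every $\boldsymbol\omega$.

We choose $\Psi=\exp(iz_0\cdot\xi+i\operatorname{tr}\Lambda q)$, with real $z_0$ and $\Lambda$. A single null set serves for all integers $L$ and $R$ and all $z_0,\Lambda,z_j$ with rational real and imaginary parts. The complement of $\mathcal A$ has probability at most $1/L$. Hence the characteristic functions of the two sides of eq. (3) approach each other along $T_n$, at every rational argument. Both sides are tight, since $\langle|\xi|^2\rangle=\langle\operatorname{tr}q\rangle=\langle|W|^2\rangle=1$. This proves eq. (3) along $T_n$.

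For $T_n\le T<T_{n+1}$ we have $1\le v(T)/v(T_n)\le(1+1/n)^{12/\eta}$. By the Itô isometry, the values of $\xi$ and $W$ at $T$ and at $T_n$ differ by $o(1)$ in mean square. Those of $q$ differ by $o(1)$ in mean. Equation (3) follows for $T\to\infty$.

Since $\Psi$ is arbitrary, $b_0$ can be appended to $(\xi,q)$ along any sequence of times with $\sum\lambda^{1/6}<\infty$. Every divergent sequence has such a subsequence. If $\langle b_0^2\rangle$ is bounded, then $b_0b_\omega$ is uniformly integrable by A.5. This proves the last statement of section 2.3.

### A.4. Convergence at all frequencies

Assume (C4) and fix distinct positive frequencies. Add the constant $z_0$ to $h$. On $\mathcal A$, this adds $z_0\cdot\xi$ to $N(T)$, and (C4) shows that $[N](T)-V'\to0$ in probability, where

$$V'=z_0^{\mathsf T}q'z_0+\tfrac12\sum_jz_j^\dagger q'z_j.$$

Let $\Psi$ be a bounded function of $q'$ that vanishes for $\operatorname{tr}q'>L-1$. The probability that $\Psi\ne0$ outside $\mathcal A$ tends to zero, and $\mathcal E_{\boldsymbol\omega}$ is bounded in mean square. Equation (A.5) gives

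$$\big\langle\Psi\,e^{iz_0\cdot\xi+i\sum_j\operatorname{Re}[z_j\cdot W(\omega_j)]}\big\rangle\simeq\langle\Psi\,e^{-V'/2}\mathcal E_{\boldsymbol\omega}\rangle=\langle\Psi\,e^{-V'/2}\rangle.$$

The equality holds because $q'$ is measurable at time zero. Letting $L\to\infty$ proves eq. (3) and the conditional Gaussianity of $\xi$.

### A.5. Moments

The Burkholder-Davis-Gundy inequality [19] states that $\langle f(\sup|N|)\rangle\le C_f\langle f([N]^{1/2})\rangle$ for every martingale $N$ starting at zero. Here $f$ is any convex increasing function with $f(0)=0$ and $f(2x)\le\text{const}\cdot f(x)$.

By (C3), we can choose positive numbers $r_n$ with $r_{n+1}\ge2r_n$ and $\sup_T\langle((\operatorname{tr}q)^2-r_n)_+\rangle\le2^{-n}$. The function $\Phi(x)=x+\sum_n(x-r_n)_+$ is convex and superlinear, obeys $\Phi(2x)\le4\Phi(x)$, and has bounded average $\langle\Phi((\operatorname{tr}q)^2)\rangle$. Take $f(x)=\Phi(x^4)$. It follows that the variables $\sup_{t\le T}|v^{-1/2}\int_0^th\cdot dM|^4$ are uniformly integrable for any uniformly bounded family of integrands $h$. This covers $\xi$, eq. (4) under (C2), and the remainder in section 6.

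It remains to prove eq. (8). For $d=1$, put $\xi_t=M(t)/\sqrt{v(T)}$ and $q_t=Q(t)/v(T)$. On $[0,T]$ define

$$I_1=\Big\langle\int\xi_-^2\,dq\Big\rangle,\quad I_2=\Big\langle\int q_-\,dq\Big\rangle,\quad I_3=\Big\langle\sum\xi_-(\Delta\xi)^3\Big\rangle,\quad I_4=\Big\langle\sum(\Delta\xi)^4\Big\rangle.$$

Itô's formula, whose martingale terms have zero mean because fourth moments are finite, gives

$$\langle\xi^4\rangle=6I_1+4I_3+I_4,\qquad\langle\xi^2q\rangle=I_1+I_2+2I_3+I_4,\qquad\langle q^2\rangle=2I_2+I_4.$$

Hence $\langle\xi^4-6\xi^2q+3q^2\rangle=-8I_3-2I_4$. Finally, $I_4\le\lambda$ and $I_3^2\le I_1I_4$, while $I_1\le\langle q\sup_t\xi_t^2\rangle$ is bounded. The left-hand side is therefore $O(\sqrt\lambda)$.
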